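# A short proof of the Blumberg–Mandell theorem on $\pi_*K(\mathbb S)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumberg and Mandell computed the odd torsion in $\pi_*K(\mathbb S)$ by showing that the Mayer–Vietoris sequence of the linearization/cyclotomic trace square splits. We reprove their theorem at all odd primes, with the same canonical maps. The two main steps rest on Fermat's little theorem and on the fact that $p$ is the norm of $1-\zeta$ for every nontrivial $p$-power root of unity $\zeta$. We do not use the Quillen–Lichtenbaum conjecture, Iwasawa theory, or the Klein–Rognes analysis of the linearization map.

## 1. Introduction

### 1.1 Notation

Throughout, $p$ is an odd prime, $q=2p-2$, and $a$ is a positive integer generating $(\mathbb Z/p^2)^\times$. All spectra are $p$-completed, and $K_n$, $TC_n$ denote homotopy groups of the completed spectra. We write $tG$ for the torsion subgroup of $G$. The uncompleted $K$-groups of $\mathbb S$ and $\mathbb Z$ are finitely generated [Dw, Q2], so $tK_n(\mathbb S)$ and $tK_n(\mathbb Z)$ are their $p$-torsion subgroups.

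Let $J=L_{K(1)}\mathbb S$, the fibre of $\psi^a-1\colon KU\to KU$. Let $j$ be its connective cover and $c$ the fibre of $\mathbb S\to j$. In positive degrees, $\pi_nj$ is finite, and it vanishes unless $n\equiv-1 \pmod q$. The image of the $J$-homomorphism gives the classical splitting $\pi_n\mathbb S=\pi_nj\oplus\pi_nc$. Put
$$K^{\rm red}_n(\mathbb Z)=\operatorname{coker}\bigl(\pi_nj\subset\pi_n\mathbb S\to K_n(\mathbb Z)\bigr).$$
These are the homotopy groups of the summand $K^{\rm red}(\mathbb Z)$ of [BM1].

Let $L$ be the Hopf line bundle on $\mathbb CP^\infty$. Let $P=\Sigma^\infty_+\mathbb CP^\infty$, and let $M=\mathbb CP^\infty_{-1}$ be the Thom spectrum of $-L$. There is a cofibre sequence $S^{-2}\to M\to P$.

The unit and the map $TC(\mathbb S)\to THH(\mathbb S)=\mathbb S$ split $TC(\mathbb S)$ as $\mathbb S\vee Cu$, and $Cu\simeq\Sigma M$ by [BHM, 5.15–5.17]. Since $\pi_1\mathbb S=\pi_2\mathbb S=0$, the group $TC_0(\mathbb S)=\mathbb Z_p$ is generated by $1$, and $TC_1(\mathbb S)=\pi_0P=\mathbb Z_p$ has a standard generator $\sigma\colon\Sigma\mathbb S\to Cu$. The collapse maps $M\to P\to\mathbb S$ give a retraction of $\sigma$. It is the only one, because $[M,\mathbb S]\cong\mathbb Z_p$ [Ra, 1.11]. We therefore have a canonical splitting
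$$TC(\mathbb S)=\mathbb S\vee\Sigma\mathbb S\vee\overline{Cu},\qquad\text{where } \overline{Cu}\simeq\Sigma\overline M,\quad M\simeq\mathbb S\vee\overline M.$$
On homotopy groups it gives
$$TC_n(\mathbb S)=I_n\oplus\pi_nc\oplus\pi_{n-1}c\oplus\pi_n\overline{Cu},\qquad I_n:=\pi_nj\oplus\pi_{n-1}j. \tag{1}$$

Let $\lambda\colon TC(\mathbb S)\to TC(\mathbb Z)$ be linearization and $\tau\colon K(\mathbb Z)\to TC(\mathbb Z)$ the cyclotomic trace.

### 1.2 The results

The following are Theorems 1.1, 1.2 and 1.3 of Blumberg and Mandell [BM1]. They hold for every odd prime $p$ and every $n$.

**Theorem A.** *The following sequence is split exact:*
$$0\to K_n(\mathbb S)\to TC_n(\mathbb S)\oplus K_n(\mathbb Z)\xrightarrow{\ \lambda-\tau\ }TC_n(\mathbb Z)\to0 .$$

**Theorem B.** *The trace and linearization maps, followed by the canonical projections, induce isomorphisms*
$$tK_n(\mathbb S)\cong t\bigl(\pi_nc\oplus\pi_{n-1}c\oplus\pi_n\overline{Cu}\oplus K_n(\mathbb Z)\bigr),\tag{a}$$
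$$tK_n(\mathbb S)\cong t\bigl(\pi_n\mathbb S\oplus\pi_{n-1}c\oplus\pi_n\overline{Cu}\oplus K_n^{\rm red}(\mathbb Z)\bigr).\tag{b}$$

The third statement is a supplement to these. Let $\kappa\colon K(\mathbb Z)\to j$ be any map of spectra with $\kappa(1)=1$. The canonical splitting of [BM1] is such a map: it is reduction $K(\mathbb Z)\to K(\mathbb F_r)\simeq j$ modulo a prime $r$ that generates $(\mathbb Z/p^2)^\times$.

**Theorem C.** *The group $tK_n(\mathbb S)$ maps isomorphically onto the group of pairs $(x,y)\in tTC_n(\mathbb S)\oplus tK_n(\mathbb Z)$ for which the $I_n$-component of $x$ is $(\kappa y,0)$.*

### 1.3 Earlier work and what is new

Rognes [Ro2] obtained (b) at odd regular primes. To my knowledge, the only previous proof at all odd primes is that of [BM1], and the sequel [BM3] builds on it. Beyond the standard facts about $TC$ recalled below, that proof has three ingredients:

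1. The Klein–Rognes theorem [KR, 6.3(i)] on a composite $SU\to\Omega^\infty TC(\mathbb S)\to\Omega^\infty TC(\mathbb Z)\to SU$.
2. A decomposition of the spectrum $K(\mathbb Z)$. This uses the Quillen–Lichtenbaum conjecture (the Voevodsky–Rost theorem), the Iwasawa-theoretic work of Dwyer and Mitchell [DM], and vanishing theorems for class groups.
3. Ten propositions computing stable maps among the summands of $K(\mathbb Z)$ and $TC(\mathbb Z)$.

It is noted in [BM1] that one lemma there can alternatively be deduced from the vanishing results of [BM2]. Devalapurkar and Raksit [DR] have given a new approach to the spectrum $TC(\mathbb Z)$, which is an input both in [BM1] and here.

What is new in this paper is the proof, which removes all three ingredients. The first is replaced by Proposition 2: surjectivity of $\lambda$ in degrees at most $2p-3$ propagates upward by Fermat's little theorem. The second is replaced by Lemmas 3 and 4, which construct the one class needed in each group $K_{mq+1}(\mathbb Z)$. The third turns out to be unnecessary, since Theorem B follows formally from Theorem A and Lemma 1. Étale descent is used only for the supplement, Theorem C.

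Several ideas are borrowed. The division into two families of degrees, and the use of the unit $p$ for the second family, come from [BM1]. The map $g$ of §3 is akin to constructions in [MS] and [MT], and the congruence there is proved as Kummer's congruences classically are. Lemma 3 adapts Soulé's construction of cyclotomic elements [So], together with the principle that $v_1$ becomes a power of a Bott element when roots of unity are adjoined (compare [DFST]).

## 2. Standard inputs and the image of $J$

Facts (F1)–(F3) are also inputs to [BM1]. Facts (F4) and (F5) are classical.

**(F1)** The square formed by $K(\mathbb S)$, $K(\mathbb Z)$, $TC(\mathbb S)$ and $TC(\mathbb Z)$ is homotopy cartesian [Du]. The map $\lambda$ is bijective on $\pi_n$ for $n<2p-3$ and surjective for $n=2p-3$ [BöM1, 9.10].

**(F2)** The connective cover $T$ of $TC(\mathbb Z)$ is equivalent to $j\vee\Sigma j\vee\Sigma^3ku$ [BöM1, BöM2, Ro1]. It is also equivalent to $K(\mathbb Z_p)$, in such a way that $\tau$ is induced by $\mathbb Z\subset\mathbb Z_p$ [HM].

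**(F3)** The cofibre of $K(\mathbb Z)\to K(\mathbb Z[1/p])$ is $\Sigma K(\mathbb F_p)\simeq\Sigma H\mathbb Z_p$. Hence $K_n(\mathbb Z[1/p])=K_n(\mathbb Z)$ for $n\ge2$, and this is a finitely generated $\mathbb Z_p$-module [Q1, Q2]. For a finite field $\mathbb F$ of characteristic different from $p$, the spectrum $K(\mathbb F)$ is the connective cover of the fibre of $\psi^{|\mathbb F|}-1$ on $KU$ [Q1; Ma, Ch. VIII].

**(F4)** We have $\pi_i\mathbb S=0$ for $0<i<2p-3$. There is a map $v\colon\Sigma^q\mathbb S/p\to\mathbb S/p$ inducing an isomorphism in $KU$-homology [Ad]. The transfer $\Sigma^\infty_+BC_p\to\mathbb S$, restricted to the summand $\Sigma^\infty BC_p$, is surjective on $\pi_{2p-3}$. This is the first case of the Kahn–Priddy theorem [KP].

**(F5)** Let $D$ be a domain that is smooth and of finite type over $\mathbb Z$. In any nontrivial connected finite étale Galois cover of $\operatorname{Spec}D$, some closed point does not split completely. This is a weak form of Chebotarev's theorem [Se, Theorem 7].

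**Lemma 1.** *For $n\ge0$, the map $\lambda$ is injective on $I_n$, and*
$$TC_n(\mathbb Z)=\lambda(I_n)\oplus\pi_n\Sigma^3ku .$$

*Proof.* By (F1), $\lambda(1)$ generates $\pi_0T=\pi_0j$ and $\lambda(\sigma)$ generates $\pi_1T=\pi_1\Sigma j$. Rescale the summands $j$ and $\Sigma j$ of $T$ by units so that these are the standard generators. Then the restriction of $\lambda$ to $\mathbb S\vee\Sigma\mathbb S$ is the standard map to $j\vee\Sigma j$. This carries $I_n$ isomorphically onto $\pi_n(j\vee\Sigma j)$. ∎

We keep this normalization. The group $\pi_n\Sigma^3ku$ is $\mathbb Z_p$ when $n=2k+1$ with $k\ge1$, and is zero otherwise. In the next two sections we hit a generator of it for each $k$.

## 3. Degrees $2k+1$ with $p-1\nmid k$

**Proposition 2.** *If $k\ge1$ and $p-1\nmid k$, then the composite*
$$f\colon TC_{2k+1}(\mathbb S)\xrightarrow{\ \lambda\ }TC_{2k+1}(\mathbb Z)\to\pi_{2k+1}\Sigma^3ku=\mathbb Z_p$$
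*is surjective.*

*Proof.* In this proof, homology and cohomology are those of the uncompleted spectra $M$ and $P$, with $\mathbb Z_p$ coefficients unless stated otherwise. Let $x=c_1(L)$ and let $U\in H^{-2}(M)$ be the Thom class. Then $Ux^{k+1}$ generates $H^{2k}(M)$, and $H_{2k}(M)=H_{2k}(P)=\mathbb Z_p$ for $k\ge0$.

*Step 1: a map $g\colon P\to M$.* Let $[a]\colon\mathbb CP^\infty\to\mathbb CP^\infty$ classify $L^{\otimes a}$. The map $z\mapsto z^{\otimes a}$ has degree $a$ on fibres, so it is a $p$-local equivalence of stable spherical fibrations $S^L\simeq[a]^*S^L$. Hence $S^{-L}\simeq[a]^*S^{-L}$. Passing to Thom spectra gives a self-map $\psi$ of $M$ covering $[a]$. After rescaling by a unit we have $\psi^*U=U$, and so
$$\psi^*(Ux^{k+1})=a^{k+1}Ux^{k+1}.$$
The map $\psi-1$ is null on the bottom cell $S^{-2}$, so it factors through a map $g\colon P\to M$. On $H_{2k}$, for $k\geq 0$, the map $g$ is multiplication by $a^{k+1}-1$.

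*Step 2: low degrees.* Tensor product of line bundles makes $P$ a ring spectrum. Let $\beta\in\pi_2P$ be the class of $S^2=\mathbb CP^1$. The Hurewicz image of $\beta^k$ is $k!$, so that of $g\beta^k$ is $(a^{k+1}-1)\,k!$.

We claim that $g\beta^k$ generates $\pi_{2k}M$ modulo torsion for $1\le k\le p-2$. The Hurewicz map embeds this quotient in $H_{2k}(M)=\mathbb Z_p$.

- If $k<p-2$, the Hurewicz image of $g\beta^k$ is a unit.
- If $k=p-2$, it is $p$ times a unit. This is the best possible, because the generator $Ux^{p-1}=-\mathcal P^1U$ of $H^{2p-4}(M;\mathbb F_p)$ vanishes on every spherical class.

This proves the claim. For all $k\geq 1$, put
$$u_k=f(\Sigma g\beta^k)\in\mathbb Z_p .$$
For $1\le k\le p-2$, the class $\Sigma g\beta^k$ generates $TC_{2k+1}(\mathbb S)$ modulo torsion, and $f$ is surjective by (F1). Hence $u_1,\dots,u_{p-2}$ are units.

*Step 3: periodicity.* Since $\Sigma P$ is connective, $\lambda\circ\Sigma g$ lifts to $T$. Compose the lift with $T\to\Sigma^3ku\to\Sigma^3KU\simeq\Sigma KU$ and desuspend. This gives a class
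$$\xi\in[P,KU]=\mathbb Z_p[[L-1]].$$
Taking powers of the Bott class as generators throughout, we have $u_k=\xi_*(\beta^k)$.

Fix $N$. On $\mathbb CP^N$ we have $(L-1)^{N+1}=0$, so there $\xi$ agrees with a finite sum $\sum_{s=0}^Nd_sL^s$, where $d_s\in\mathbb Z_p$. For $k\le N$, the class $\beta^k$ comes from $\Sigma^\infty_+\mathbb CP^N$ by cellular approximation. Each $L^s\colon P\to KU$ is a ring map sending $\beta$ to $s$ times the Bott class. Therefore
$$u_k=\sum_{s=0}^Nd_s\,s^k\qquad(1\le k\le N).$$
As $N$ is arbitrary, Fermat's little theorem shows that $u_k \bmod p$ depends only on $k \bmod (p-1)$. By Step 2, $u_k$ is a unit whenever $p-1\nmid k$. ∎

## 4. Degrees $2k+1$ with $p-1\mid k$

These are the degrees $mq+1$ with $m\ge1$.

For a spectrum $X$, the Adams map $v$ acts naturally on $X/p=X\wedge\mathbb S/p$. Write $\bar z\in\pi_*(X/p)$ for the reduction of $z\in\pi_*X$, and $\delta\colon\pi_*(X/p)\to\pi_{*-1}X$ for the boundary map. Let $\alpha_m=\delta(v^m\bar1)\in\pi_{mq-1}\mathbb S$. Naturality gives $\delta(v^m\bar z)=\pm\alpha_mz$, so
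$$v^m\bar z\ \text{ is the reduction of a class in }\pi_*X\iff\alpha_mz=0.\tag{2}$$
For a unit $w$ of a ring, write $\{w\}$ for its class in $K_1$.

**Lemma 3.** *For all $m\ge1$, we have $\alpha_m\{p\}=0$ in $K_{mq}(\mathbb Z[1/p])$.*

*Proof.* Let $\zeta_i$ be a primitive $p^i$-th root of unity. Put $R_i=\mathbb Z[1/p,\zeta_i]$ and $R=\bigcup_{i\ge1}R_i$, and let $\mu\subset R^\times$ be the group of $p$-power roots of unity.

*Step 1: $\alpha_1$ maps to zero in $K_*(R)$.* The composite of the transfer and the unit,
$$\Sigma^\infty_+BC_p\to\mathbb S\to K(R),$$
is the class of the regular representation $R[C_p]$. Since $R$ contains $1/p$ and $\zeta_1$, this representation is a direct sum of characters $C_p\to\mu$. So on $\Sigma^\infty BC_p$ the composite is a sum of maps that factor through $\Sigma^\infty B\mu$.

After $p$-completion, $\Sigma^\infty B\mu\simeq\Sigma^\infty\mathbb CP^\infty$. This spectrum has cells only in positive even dimensions, so its $\pi_{2p-3}$ vanishes by (F4). Also by (F4), $\alpha_1$ comes from $\pi_{2p-3}\Sigma^\infty BC_p$. Hence $\alpha_1$ maps to zero.

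*Step 2: $\alpha_m$ maps to zero in $K_*(R)$.* By Step 1 and (2), $v\bar1=\bar b$ for some $b\in K_q(R)$. On $K(R)\wedge\mathbb S/p$, multiplication by $b$ and the map $v$ act on different factors, so they commute. Thus $v^m\bar1=\overline{b^m}$, and (2) gives the claim.

*Step 3: take norms.* Fix $r\ge1$. Since $K(R)/p^r=\operatorname{colim}_iK(R_i)/p^r$, there is an $i\geq1$ for which $\alpha_m$ maps to zero in $\pi_*(K(R_i)/p^r)$. The image of $\alpha_m$ in $K_*(R_i)$ is then divisible by $p^r$, and hence so is $\alpha_m\{1-\zeta_i\}$.

The transfer $K(R_i)\to K(\mathbb Z[1/p])$ is a map of spectra, so it commutes with multiplication by $\alpha_m$. It sends $\{1-\zeta_i\}$ to the class of the norm of $1-\zeta_i$, which is $\{p\}$. Thus $\alpha_m\{p\}$ is divisible by $p^r$ for every $r$. It is therefore zero, by finite generation (F3). ∎

The next lemma is familiar from Kummer theory in étale $K$-theory. We give a direct proof.

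**Lemma 4.** *For all $m\geq 1$, the class $v^m\overline{\{p\}}$ is nonzero in $\pi_{mq+1}(K(\mathbb Q_p)/p)$.*

*Proof.* Suppose it vanishes. Mod $p$ $K$-theory commutes with filtered colimits, so the class vanishes over some finitely generated subring $D\subset\mathbb Q_p(\zeta_1)$ containing $1/p$ and $\zeta_1$. After inverting an element, we may assume that $D$ is smooth over $\mathbb Z$.

The element $p$ has valuation $p-1$ in $\mathbb Q_p(\zeta_1)$, so it is not a $p$-th power there. Hence $D[X]/(X^p-p)$ defines a connected étale Galois cover of degree $p$. By (F5), $D$ has a finite residue field $\mathbb F$ in which the unit $p$ is not a $p$-th power. Thus $\overline{\{p\}}\ne0$ in $\pi_1(K(\mathbb F)/p)=\mathbb F^\times/(\mathbb F^\times)^p$.

Now $v$ acts invertibly on $KU/p$. By (F3), it therefore acts injectively on $\pi_n(K(\mathbb F)/p)$ for $n\ge1$. So $v^m\overline{\{p\}}$ is nonzero over $\mathbb F$, contradicting its vanishing over $D$. ∎

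**Proposition 5.** *For $n=mq+1$ with $m\ge1$, the map $\tau\colon K_n(\mathbb Z)\to TC_n(\mathbb Z)$ is surjective.*

*Proof.* Here $I_n=0$, so Lemma 1 and (F2) give $TC_n(\mathbb Z)=K_n(\mathbb Z_p)\cong\mathbb Z_p$. By Lemma 3 and (2), $v^m\overline{\{p\}}$ is the reduction of some
$$y\in K_n(\mathbb Z[1/p])=K_n(\mathbb Z).$$
By Lemma 4, the image of $y$ in $K_n(\mathbb Q_p)$ is not divisible by $p$. Hence neither is its image in $K_n(\mathbb Z_p)\cong\mathbb Z_p$, which is therefore a generator. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem A.* By the Mayer–Vietoris sequence of (F1), it suffices to give a section of $\lambda-\tau$ in each degree. For $n<0$, the map $\lambda$ is bijective. For $n\ge0$, Lemma 1 and Propositions 2 and 5 show that $\lambda-\tau$ is surjective. Define a section on $\lambda(I_n)$ by inverting $\lambda|_{I_n}$. Extend it over the complement $\pi_n\Sigma^3ku$, which is possible because that complement is a free $\mathbb Z_p$-module. ∎

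*Proof of Theorem B.* For $n\le0$ all the torsion groups in Theorems B and C vanish, so let $n\ge1$. Since the sequence of Theorem A splits, we get an exact sequence
$$0\to tK_n(\mathbb S)\to G\to tTC_n(\mathbb Z)\to0,\qquad G=tTC_n(\mathbb S)\oplus tK_n(\mathbb Z).\tag{3}$$
If a subgroup $H\subset G$ maps isomorphically onto $tTC_n(\mathbb Z)$, then $G=tK_n(\mathbb S)\oplus H$. In that case the natural map $tK_n(\mathbb S)\to G/H$ is an isomorphism.

For (a), take $H=tI_n\subset tTC_n(\mathbb S)$. It has the required property by Lemma 1, and by (1) the quotient $G/H$ is the right side of (a).

For (b), take $H$ to be the sum of $t\pi_{n-1}j\subset tTC_n(\mathbb S)$ and the image of $\pi_nj$ in $tK_n(\mathbb Z)$. Since $\lambda(1)=\tau(1)$, the maps $\lambda$ and $\tau$ agree on classes coming from $\pi_nj\subset\pi_n\mathbb S$. So Lemma 1 again gives the required property. As $\pi_nj$ is finite, $tK_n(\mathbb Z)/\pi_nj=tK_n^{\rm red}(\mathbb Z)$. Hence $G/H$ is the right side of (b).

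In both cases $G\to G/H$ is the canonical projection in the statement. In particular, the isomorphisms do not depend on the choices made in §§2–4. ∎

## 6. Proof of Theorem C

Let $n\ge1$. Localizing the projection $T\to j\vee\Sigma j$ gives a map
$$e\colon TC(\mathbb Z)\to L_{K(1)}TC(\mathbb Z)\simeq L_{K(1)}T\to J\vee\Sigma J,$$
which is injective on $tTC_n(\mathbb Z)$. By (3), it suffices to prove the following two statements for torsion classes $x$ and $y$.

*The class $e\lambda x$ is the $I_n$-component of $x$.* On $\mathbb S\vee\Sigma\mathbb S$ this is the normalization of Lemma 1. It remains to see that every map $\Sigma\overline M\to J\vee\Sigma J$ kills torsion.

The spectrum $\overline M$ has only even cells, so $[\Sigma\overline M,KU]=0$. The group $KU^0(\overline M)$ has a complete filtration whose nonzero quotients are the groups $H^{2k}(\overline M)=\mathbb Z_p$ with $k\geq-1$, $k\ne0$. The operation $\psi^a$ acts on these by $a^k\ne1$, so it fixes no nonzero class of $KU^0(\overline M)$. Hence the composite $\Sigma\overline M\to J\vee\Sigma J\to KU\vee\Sigma KU$ is null. Our map therefore factors through $\Sigma^{-1}KU\vee KU$, whose homotopy groups are torsion-free.

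*The class $e\tau y$ equals $(\kappa y,0)$.* The target has torsion only when $n=2i-1$ or $n=2i$ with $i\geq1$ and $p-1\mid i$, so we may assume this. Both maps factor through
$$E=L_{K(1)}K(\mathbb Z)\simeq L_{K(1)}K(\mathbb Z[1/p]).$$
They agree on the unit $J\to E$, which is split by $\kappa$. So it suffices to show that $t\pi_nE$ and $\pi_nJ$ have the same order.

Thomason's descent spectral sequence [Th, 4.1] gives isomorphisms of finitely generated $\mathbb Z_p$-modules
$$\pi_{2i-1}E=H^1_{\text{ét}}(\mathbb Z[1/p];\mathbb Z_p(i)),\qquad\pi_{2i}E=H^2_{\text{ét}}(\mathbb Z[1/p];\mathbb Z_p(i+1)).$$
The torsion subgroup of the first is $H^0_{\text{ét}}(\mathbb Z[1/p];\mathbb Q_p/\mathbb Z_p(i))$. This has the same order as $\mathbb Z_p/(a^i-1)=\pi_{2i-1}J$.

Since $p-1\mid i$, the second group modulo $p$ embeds in $H^2_{\text{ét}}(\mathbb Z[1/p];\mu_p)$. That group is zero, because $\operatorname{Pic}\mathbb Z[1/p]=0$ and $\operatorname{Br}\mathbb Z[1/p]=\mathbb Z/2$. Hence $\pi_{2i}E=0=\pi_{2i}J$. ∎
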